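\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\hat}{\widehat}
\allowdisplaybreaks

\title[Optimal growth rates for the focusing NLS on the half-line]{Optimal growth rates for the focusing cubic Schr\"odinger equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

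\begin{abstract}
We determine how fast a bounded Dirichlet forcing can make a solution of the focusing cubic Schr\"odinger equation on the half-line grow. The energy method gives bounds that are exponential in time. We prove, for data of any size, that the $L^2$ and $H^1$ norms are $O(t^{1/2})$ and $O(t^{3/2})$, that neither exponent can be lowered, and that higher Sobolev norms grow at most polynomially. For the boundary value $ae^{i\omega t}$ we show that all solutions have linearly growing mass if and only if $\omega<a^2$. The proof applies the Laplace--Fourier analysis of boundary traces to the time part of the Lax pair, and reaches the higher norms through nonlinear smoothing.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the long-time behavior of the focusing cubic Schr\"odinger equation driven from the end of a half-line,
\begin{align}\label{eq:nls}
\begin{cases}
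i\partial_tu+\partial_x^2u+2|u|^2u=0, & (x,t)\in\R^+\times\R^+,\\
u(x,0)=u_0(x),\quad u(0,t)=h(t).
\end{cases}
\end{align}
The unknown is the complex envelope of a wave train, and $h$ is the signal of a wave maker at $x=0$; see \cite{BSZ} for applications. A wave maker that is never switched off keeps exchanging mass and energy with the medium. We ask how large the solution can become by time $t$ if the signal stays bounded.

Global smooth solutions of \eqref{eq:nls} were constructed by Carroll and Bu \cite{CB}. The local theory in $H^s$ is due to Holmer \cite{H} and to Bona, Sun and Zhang \cite{BSZ}, who also proved global well-posedness for $1\le s<\frac52$. Recently Fan, Li and Liu \cite{FLL} studied global well-posedness on half-spaces, including at the $L^2$ level. The growth question was taken up by Erdo\u gan and Tzirakis \cite[Theorem 1.2]{ET}. They obtained polynomial bounds for the defocusing equation and exponential bounds for the focusing one, and remarked that the energy estimates leave no room for improvement in the latter case. The obstruction is easy to describe. The mass $M$ changes at the rate $2\Im(\bar hn)$, where $n=\partial_xu(0,\cdot)$, and the momentum and energy identities only bound $\|n\|_{L^2_t}$ by a multiple of $\sup M$ plus data. The argument therefore closes only on intervals where $\|h\|_{L^2}$ is small, and each such interval costs a fixed factor. We know of no subexponential bound for general bounded signals.

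A second line of work uses integrability. Fokas, Its and Sung \cite{FIS} express the solution through a Riemann--Hilbert problem that involves both $h$ and $n$. For $h=ae^{i\omega t}$, long-time asymptotics are derived in \cite{BIK} under an assumption on the large-time form of $n$, and $n$ is studied perturbatively for periodic signals in \cite{LF}. In the physics literature, a signal whose frequency does not propagate linearly is observed to be transmitted once its amplitude exceeds that of the standing soliton. This effect is called nonlinear supratransmission \cite{GL,Kh}.

For the higher norms we follow the scheme that Compaan, Shin and Tzirakis \cite{CST} use for the Schr\"odinger--KdV system, building on \cite{BSZ,ET}. There the boundary traces are cut off sharply in time and estimated by Laplace and Fourier transforms at their natural regularity. Nonlinear smoothing then turns an a priori bound on a low norm into polynomial bounds on higher norms. In \cite{CST} the a priori bound requires zero boundary data. We produce one for nonzero data by analyzing the Riccati equation that the Lax pair induces on the boundary.

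\begin{definition}
A pair $(u_0,h)$ is admissible if $u_0\in H^1(\R^+)$, $h\in H^1(0,T)$ for every $T>0$, and $u_0(0)=h(0)$.
\end{definition}

Each admissible pair has a unique global solution $u$; see Section \ref{sec:solution}.

\begin{thm}\label{thm:growth}
Let $1\le s<\frac52$, $s\ne\frac32$, and $\sigma=\max(1,\frac{2s+1}4)$. Let $(u_0,h)$ be admissible, with
\[ \|u_0\|_{H^s(\R^+)}+\sup_{t\ge0}\|h\|_{H^\sigma(t,t+1)}\le B. \]
There are $C=C(s,B)$ and $N=N(s)$ such that for all $t\ge0$
\[ \|u(t)\|_{L^2}\le C\lb t\rb^{\frac12},\qquad \|u(t)\|_{L^\infty}\le C\lb t\rb,\qquad \|u(t)\|_{H^1}\le C\lb t\rb^{\frac32},\qquad \|u(t)\|_{H^s}\le C\lb t\rb^{N}. \]
\end{thm}

The main step is the following scale-invariant inequality.

\begin{thm}\label{thm:mass}
There is an absolute constant $C$ such that for every admissible pair and every $T>0$,
\[ \sup_{0\le t\le T}\|u(t)\|_{L^2(\R^+)}^2\le C\Big(\|u_0\|_{L^2(\R^+)}^2+\|\chi_{(0,T)}h\|_{\dot H^{1/4}(\R)}^2+\|h\|_{L^3(0,T)}^3\Big). \]
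\end{thm}

The next two results show that the exponents $\frac12$, $1$ and $\frac32$ in Theorem \ref{thm:growth} are optimal.

\begin{thm}\label{thm:mono}
Let $h(t)=ae^{i\omega t}$ with $a>0$ and $\omega<a^2$. There is $C=C(a,\omega)$ such that for every admissible pair $(u_0,h)$ and every $t\ge0$,
\[ C^{-1}t-1-\|u_0\|_{L^2}^2\le\|u(t)\|_{L^2}^2\le C\big(1+t+\|u_0\|_{L^2}^2\big). \]
\end{thm}

If $\omega\ge a^2$, the standing wave $\sqrt\omega\,e^{i\omega t}\operatorname{sech}(\sqrt\omega(x+x_0))$ has this boundary value for a suitable $x_0$, and its mass is constant. So the threshold in Theorem \ref{thm:mono} is exact, and for $\omega>0$ it is the supratransmission threshold. The case $\omega=0$ shows that the $L^3$ term in Theorem \ref{thm:mass} is needed, because $\|\chi_{(0,T)}\|^2_{\dot H^{1/4}}$ is a multiple of $T^{1/2}$.

\begin{thm}\label{thm:sharp}
There are constants $c>0$ and $C_1,C_2,\dots$ with the following property. For every large $T$ there is an admissible pair such that $\|u_0\|_{H^m(\R^+)}+\|h\|_{W^{m,\infty}(\R^+)}\le C_m$ for all $m$, while
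\[ \|u(T)\|_{L^\infty}\ge c\,\frac T{\log T},\qquad \|u(T)\|_{H^1}\ge c\Big(\frac T{\log T}\Big)^{\frac32}. \]
\end{thm}

The data in Theorem \ref{thm:sharp} depend on $T$, and we do not construct a single solution that grows at this rate. Nor do we determine the best $N(s)$ for $s>1$.

To prove Theorem \ref{thm:mass} we build from the Jost solution a functional that is bounded by the mass and measures outgoing minus incoming waves. We then divide time into intervals on which the traces $(h,n)$ have a fixed small size after rescaling. On such an interval $I$ the functional increases by $c|I|^{-1/2}$, up to an error that involves only $h$. This bounds $\sum|I|^{-1/2}$, and that sum in turn controls the flux of mass. The use of Jost solutions off the real axis for a priori bounds comes from the whole-line theory of Killip, Vi\c san and Zhang \cite{KVZ} and of Koch and Tataru \cite{KT}; the latter also exploit superharmonicity. Counting intervals against a Morawetz-type quantity is familiar from critical problems, see for instance \cite{D}.

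The paper is arranged as follows. Section \ref{sec:notation} fixes the notation. Section \ref{sec:solution} describes the solutions and the differential equation satisfied by the Jost solution on the boundary. The linear and nonlinear estimates are stated in Section \ref{sec:apriori}, and the theorems are deduced from them in Section \ref{sec:main}. Section \ref{sec:proofs} contains the proofs of the nonlinear estimates. The Appendix gives the facts about multisolitons needed for Theorem \ref{thm:sharp}.

\section{Notation \& Function spaces}\label{sec:notation}

\subsection{Notation}
The Fourier transform is taken in time, $\hat f(\tau)=\int e^{-it\tau}f(t)\,dt$. We write $\chi_I$ for the indicator function of $I$ and $\lb\tau\rb=(1+\tau^2)^{1/2}$. If $I=[t_0,t_1]$, then $[F]_I=F(t_1)-F(t_0)$. Vectors in $\C^2$ carry the Euclidean norm, matrices carry the operator norm, and $e_1,e_2$ is the standard basis. For a solution $u$ we put
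\[ n(t)=\partial_xu(0,t),\qquad M(t)=\|u(t)\|^2_{L^2(\R^+)}. \]
Throughout, $\xi>0$ is a parameter and
\[ k_\pm=(\pm1+i)\xi,\qquad \lambda=8\xi^2,\qquad\text{so that}\qquad 4ik_-^2=|2k_-|^2=\lambda. \]

\subsection{Function spaces}
The norms of $H^s(\R)$ and $\dot H^s(\R)$ are $\|\lb\tau\rb^s\hat f\|_{L^2}$ and $\||\tau|^s\hat f\|_{L^2}$, and spaces on intervals are defined by restriction. We use the embeddings $\dot H^{1/4}\subset L^4$ and $L^{4/3}\subset\dot H^{-1/4}\subset H^{-1/4}$ without comment. For $\kappa>0$ and $\xi\geq1$ set
\[ \|f\|_{(\kappa)}^2=\int(\kappa^4+\tau^2)^{-\frac14}|\hat f(\tau)|^2d\tau,\qquad
\|f\|_Z=\xi\|f\|_{\dot H^{1/4}}+\xi^{\frac12}\big(\|f\|_{L^\infty}+\|f\|_{\dot H^{1/2}}\big). \]
We also write
\[ \mathcal G_I(f)=\iint_{I\times I}\frac{|f(t)-f(t')|^2}{|t-t'|^{3/2}}\,dt\,dt', \]
and recall that $\mathcal G_\R(f)$ is a constant multiple of $\|f\|^2_{\dot H^{1/4}}$.

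\begin{lem}\label{lem:spaces}
The following hold uniformly over bounded intervals $I$.\\
(i) Multiplication by $\chi_I$ is bounded on $H^{1/4}(\R)$ and on $\dot H^{1/4}(\R)$.\\
(ii) $\|\chi_If\|^2_{\dot H^{1/4}}\lesssim\mathcal G_I(f)+|I|^{-\frac12}\|f\|_{L^2(I)}^2\lesssim|I|^{\frac12}\big(\|f\|_{L^\infty(I)}+|I|\,\|f'\|_{L^\infty(I)}\big)^2$.\\
(iii) $\|fg\|_{\dot H^{1/4}}\lesssim(\|f\|_{L^\infty}+\|f\|_{\dot H^{1/2}})\|g\|_{\dot H^{1/4}}$.
\end{lem}

\begin{proof}
The indicator of a half-line is a multiplier on $H^{1/4}$, see \cite[Lemma 2.1]{ET}. Translations and dilations give (i). By scaling it suffices to prove (ii) for $I=(0,1)$. The middle expression is then equivalent to $\|f\|^2_{H^{1/4}(I)}$, so the first inequality follows from (i), and the second is immediate. For (iii), the fractional Leibniz rule \cite{KPV} bounds the left side by $\|f\|_{L^\infty}\|g\|_{\dot H^{1/4}}+\||\partial_t|^{1/4}f\|_{L^4}\|g\|_{L^4}$.
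\end{proof}

\section{Notion of a solution}\label{sec:solution}

By \cite[Theorems 1.1 and 1.4]{BSZ}, an admissible pair has a unique solution $u\in C([0,\infty);H^1(\R^+))$. On each $[0,T]$ it depends continuously on the data in $H^1(\R^+)\times H^1(0,T)$. Under the hypotheses of Theorem \ref{thm:growth} it stays in $H^s$, by \cite[Theorem 1.2]{ET}.

We call an admissible pair and its solution \emph{regular} if $u_0\in C_c^\infty([0,\infty))$ and $h\in C^\infty([0,\infty))$. Such pairs are dense, so bounds on the $L^2$ and $H^1$ norms need only be proved for them. A regular solution lies in $C_tH^2_x\cap C^1_tL^2_x$ by \cite{CB}, and in particular $n$ is continuous. With $P=\Im\int_0^\infty\bar uu_x\,dx$ and $E=\int_0^\infty(|u_x|^2-|u|^4)\,dx$, integration by parts gives
\begin{equation}\label{eq:identities}
M'=2\Im(\bar hn),\qquad P'=|n|^2+|h|^4-\Im(\bar hh'),\qquad E'=-2\Re(\bar nh').
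\end{equation}
For $w=\min(x,r)$ we also have $\frac d{dt}\|wu\|_{L^2}^2\le4\|wu\|_{L^2}\|u_x\|_{L^2}$. Letting $r\to\infty$ shows that $xu(t)\in L^2$, and hence $u(t)\in L^1(\R^+)$.

The equation is equivalent to $U_t-V_x+[U,V]=0$ for the Zakharov--Shabat pair \cite{ZS}
\[ U=\begin{pmatrix}-ik&u\\-\bar u&ik\end{pmatrix},\qquad
V=\begin{pmatrix}-2ik^2+i|u|^2&2ku+iu_x\\-2k\bar u+i\bar u_x&2ik^2-i|u|^2\end{pmatrix}. \]
For $\Im k>0$, the Jost solution $\Phi(x,t,k)$ is the bounded solution of the Volterra system
\begin{equation}\label{eq:volterra}
\Phi_1(x)=-\int_x^\infty e^{2ik(y-x)}u\Phi_2\,dy,\qquad\Phi_2(x)=1+\int_x^\infty\bar u\Phi_1\,dy.
\end{equation}
It is holomorphic in $k$, satisfies $\Phi_x=(U-ik)\Phi$, and tends to $e_2$ as $x\to\infty$. In particular it never vanishes. Put $\varphi(t,k)=\Phi(0,t,k)$. The second assertion below is a form of the global relation of \cite{FIS}.

\begin{lem}\label{lem:jost}
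For a regular solution, $1-M(t)/\Im k\le|\varphi(t,k)|^2\le1$. Moreover,
\begin{equation}\label{eq:tsystem}
\partial_t\varphi=\begin{pmatrix}-4ik^2+i|h|^2&f\\-g&-i|h|^2\end{pmatrix}\varphi,\qquad f=2kh+in,\quad g=2k\bar h-i\bar n.
\end{equation}
\end{lem}

\begin{proof}
Let $\eta=\Im k$. Since $\partial_x|\Phi|^2=4\eta|\Phi_1|^2$, we have $|\Phi|\le1$ and $1-|\varphi|^2=4\eta\|\Phi_1\|_{L^2}^2$. Young's inequality in \eqref{eq:volterra} gives $\|\Phi_1\|_{L^2}\le\|u\|_{L^2}/(2\eta)$, which proves the first claim.

Let $X(x,t)$ and $Y(x,t)$ solve $X_x=UX$, $X(0,t)=\Id$ and $Y_t=VY$, $Y(x,0)=\Id$. The matrix $X_t-VX+XV|_{x=0}$ solves the same equation in $x$ as $X$ and vanishes at $x=0$, so it is zero. Therefore $X(x,t)Y(0,t)=Y(x,t)X(x,0)$, and
\[ Y(0,t)^{-1}\,e^{ikx}X(x,t)^{-1}e_2=e^{ikx}X(x,0)^{-1}\,Y(x,t)^{-1}e_2. \]
The Hermitian part of $U$ has norm $\eta$, so $\|e^{ikx}X^{-1}\|\le1$. As $\varphi=e^{ikx}X^{-1}\Phi$, it follows that $e^{ikx}X^{-1}e_2\to\varphi$ when $x\to\infty$. Also $Y(x,t)^{-1}e_2\to e^{-2ik^2t}e_2$, because $u$ and $u_x$ tend to zero locally uniformly in $t$. In the limit we obtain $\varphi(t)=e^{-2ik^2t}Y(0,t)\varphi(0)$, which is \eqref{eq:tsystem}.
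\end{proof}

Our basic quantities are
\[ L(t,k)=-\log|\varphi(t,k)|^2,\qquad\Lambda(t,\xi)=L(t,k_-)-L(t,k_+). \]
Two symmetries will be used. First, by \eqref{eq:volterra}, conjugating $u$ replaces $L(t,k)$ by $L(t,-\bar k)$, and so exchanges $k_+$ and $k_-$. Second, $u_\kappa(x,t)=\kappa^{-1}u(x/\kappa,t/\kappa^2)$ is again a solution. Its traces $h_\kappa,n_\kappa$ and its functional $\Lambda_\kappa$ satisfy
\begin{equation}\label{eq:scaling}
\begin{gathered}
\Lambda_\kappa(t,\xi)=\Lambda(t/\kappa^2,\kappa\xi),\\
\|\chi_{\kappa^2I}h_\kappa\|^2_{\dot H^{1/4}}=\kappa^{-1}\|\chi_Ih\|^2_{\dot H^{1/4}},\qquad\|\chi_{\kappa^2I}n_\kappa\|_{H^{-1/4}}^2=\kappa^{-1}\|\chi_In\|^2_{(\kappa)}.
\end{gathered}
\end{equation}

\section{A priori estimates}\label{sec:apriori}

\subsection{Linear estimates}
At $k=k_-$, the linear part of \eqref{eq:tsystem} is solved by the operator
\[ RF(t)=\int_{-\infty}^te^{-\lambda(t-t')}F(t')\,dt',\qquad\hat{RF}(\tau)=\frac{\hat F(\tau)}{\lambda+i\tau}. \]

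\begin{lem}\label{lem:R}
For $\xi\ge1$ we have $\|RF\|_Z\lesssim\|F\|_{H^{-1/4}}$ and $\xi\|RF\|_Z\lesssim\|F\|_{\dot H^{1/4}}$.
\end{lem}

\begin{proof}
The Sobolev norms are estimated with $\lb\tau\rb^\theta(\lambda+|\tau|)^{-1}\lesssim\lambda^{\theta-1}$, $0\le\theta\le1$. For the $L^\infty$ norm use the Cauchy--Schwarz inequality together with
\[ \int\frac{\lb\tau\rb^{1/2}}{\lambda^2+\tau^2}\,d\tau\lesssim\lambda^{-\frac12},\qquad\int\frac{|\tau|^{-1/2}}{\lambda^2+\tau^2}\,d\tau\lesssim\lambda^{-\frac32}.\qedhere \]
\end{proof}

For functions supported in $[0,\ell]$ we introduce the Laplace transforms from the two endpoints,
\[ \cL_0F=\int_0^\ell e^{-\lambda t}F(t)\,dt,\qquad\cL_1F=\int_0^\ell e^{-\lambda(\ell-t)}F(t)\,dt, \]
and the quadratic forms
\begin{align*}
Q_1(h)&=\frac1{2\pi}\int\frac{2\lambda\tau}{\lambda^2+\tau^2}|\hat h|^2d\tau+\lambda|\cL_0h|^2+\lambda|\cL_1h|^2,\\
Q_2(n)&=\frac1{2\pi}\int\frac{2\lambda}{\lambda^2+\tau^2}|\hat n|^2d\tau-|\cL_0n|^2-|\cL_1n|^2.
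\end{align*}

\begin{lem}\label{lem:Q}
There are $c,C>0$ such that for all $\ell\ge1$ and all bounded $h,n$ supported in $I=[0,\ell]$,
\[ \int_1^\infty|Q_1(h)|\,d\xi\le C\|h\|^2_{\dot H^{1/4}},\qquad\int_1^\infty Q_2(n)\,d\xi\ge(c-Ce^{-\ell})\|n\|^2_{H^{-1/4}}. \]
\end{lem}

\begin{proof}
The first term of $Q_1$ is handled by $\int_0^\infty\lambda|\tau|(\lambda^2+\tau^2)^{-1}d\xi=C|\tau|^{1/2}$. For the other two, $|\cL_jh|\lesssim\int(\lambda+|\tau|)^{-1}|\hat h|\,d\tau$ and $\lambda\,d\xi=C\lambda^{1/2}d\lambda$. So it is enough that the kernel $\lambda^{1/4}\tau^{-1/4}(\lambda+\tau)^{-1}$ acts boundedly on $L^2(\R^+)$, and this follows from Schur's test with the weight $\tau^{-1/2}$.

The kernel of $Q_2$ is $e^{-\lambda|t-t'|}-e^{-\lambda(t+t')}-e^{-\lambda(2\ell-t-t')}$. Let $\Delta$ be the Dirichlet Laplacian on $I$. By the method of images, $2\lambda(\lambda^2-\Delta)^{-1}$ has the kernel
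\[ \sum_{j\in\mathbb Z}\big(e^{-\lambda|t-t'+2j\ell|}-e^{-\lambda|t+t'+2j\ell|}\big). \]
Three of these terms form the kernel of $Q_2$. Each of the others is a multiple of a product of $e^{-\lambda t}$ or $e^{-\lambda(\ell-t)}$ with such a function of $t'$, and the absolute values of the coefficients sum to $O(e^{-\lambda\ell})$. Since $|\cL_jn|\lesssim\|n\|_{H^{-1/4}}$ by Lemma \ref{lem:R},
\[ Q_2(n)=2\lambda\big((\lambda^2-\Delta)^{-1}n,n\big)+O\big(e^{-\lambda\ell}\|n\|^2_{H^{-1/4}}\big). \]
By the spectral theorem, the integral of the first term over $\xi\ge1$ is comparable to $\|(1-\Delta)^{-1/8}n\|^2_{L^2(I)}$. It remains to show that this dominates $\|n\|^2_{H^{-1/4}}$.

Take $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=1$, and set $\mathcal E\phi(t)=\phi(t)-\zeta(t)\phi(-t)-\zeta(\ell-t)\phi(2\ell-t)$ for $t\in I$. Uniformly in $\ell\ge1$, the operator $\mathcal E$ maps $L^2(\R)$ to $L^2(I)$ and $H^1(\R)$ to $H^1_0(I)$. By interpolation, $(1-\Delta)^{1/8}\mathcal E$ maps $H^{1/4}(\R)$ to $L^2(I)$. As $\mathcal E(\chi_I\phi)=\phi$ almost everywhere on $I$, Lemma \ref{lem:spaces}(i) gives
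\[ |(n,\phi)|\lesssim\|(1-\Delta)^{-1/8}n\|_{L^2(I)}\|\phi\|_{H^{1/4}}, \]
and the claim follows by duality.
\end{proof}

Let $W_0^t(v,h)$ be the solution of the linear Schr\"odinger equation on $\R^+$ with initial value $v$ and boundary value $h$.

\begin{lem}[{\cite[Lemmas 2.1, 3.1, 3.2 and Remark 2.2]{ET}}]\label{lem:W}
Let $1\le r<\frac52$, $r\ne\frac32$, and $v(0)=h(0)$. For $0\le t\le1$,
\[ \|W_0^t(v,h)\|_{H^r(\R^+)}\lesssim\|v\|_{H^r(\R^+)}+\|h\|_{H^{(2r+1)/4}(0,1)}. \]
On functions with $v(0)=0$, the norm $\|v_{\rm odd}\|_{H^r(\R)}$ of the odd extension is equivalent to $\|v\|_{H^r(\R^+)}$ and is preserved by $W_0^t(\cdot,0)$.
\end{lem}

\subsection{Nonlinear estimates}
Propositions \ref{prop:riesz}, \ref{prop:local} and \ref{prop:mono} below are proved in Section \ref{sec:proofs}. The first needs no smallness assumption.

\begin{prop}\label{prop:riesz}
Every regular solution satisfies $\int_0^\infty|\Lambda(t,\xi)|\,d\xi\lesssim M(t)$.
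\end{prop}

Given bounded functions $h,n$ on $I=[t_0,t_1]$, let $S_I(h,n)$ be the propagator of \eqref{eq:tsystem} from $t_0$ to $t_1$ at $k=k_-$. Write $F^\sharp(t)=\overline{F(t_0+t_1-t)}$, and define the following function of $\xi$:
\[ \Gamma_I(h,n)=-\log\|S_I(h,n)\|^2-\log\|S_I(h^\sharp,n^\sharp)\|^2. \]
It depends only on the traces on $I$, and not on the solution in the interior.

\begin{lem}\label{lem:increment}
For a regular solution and every $\xi>0$, we have $[\Lambda]_I\ge\Gamma_I(h,n)\ge-2\|h\|_{L^2(I)}^2$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:jost}, $[L(\cdot,k_-)]_I\ge-\log\|S_I(h,n)\|^2$. The same argument for the solution $u^\sharp$ gives $-[L(\cdot,k_+)]_I\ge-\log\|S_I(h^\sharp,n^\sharp)\|^2$. Next, every solution $\psi$ of \eqref{eq:tsystem} at $k=k_-$ obeys
\begin{equation}\label{eq:flux}
-\partial_t|\psi|^2=16\xi^2|\psi_1|^2-8\xi\Im(\bar h\psi_1\bar\psi_2)\ge-|h|^2|\psi|^2,
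\end{equation}
since the terms containing $n$ are skew-Hermitian. Hence $\log\|S_I(h,n)\|^2\le\|h\|^2_{L^2(I)}$, and likewise for $(h^\sharp,n^\sharp)$.
\end{proof}

The central estimate says that, at high frequencies, the Neumann trace makes a coercive contribution to $\Gamma_I$.

\begin{prop}\label{prop:local}
There are $\varepsilon,c_0,C>0$ with the following property. Let $|I|=\ell\ge1$, let $h,n$ be bounded and supported in $I$, and put $\delta=\|h\|_{\dot H^{1/4}}$, $\nu=\|n\|_{H^{-1/4}}$. If $\delta^2+\nu^2\le\varepsilon^2$, then
\begin{align}
\int_1^\infty\Gamma_I(h,0)\,d\xi&\ge-C(\delta^2+e^{-\ell}),\label{eq:local1}\\
\int_1^\infty\big(\Gamma_I(h,n)-\Gamma_I(h,0)\big)\,d\xi&\ge c_0\nu^2-C(\delta^6+e^{-\ell}).\label{eq:local2}
\end{align}
\end{prop}

For a monochromatic signal, \eqref{eq:local1} can be improved.

\begin{prop}\label{prop:mono}
There are $a_0,C_0>0$ such that, if $0<a\le a_0$, $|\omega|\le1$, $d:=a^4-\omega a^2>0$ and $|I|=\ell\ge1$, then
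\[ \int_1^\infty\Gamma_I(ae^{i\omega t},0)\,d\xi\ge\frac{\ell d}4-C_0(a^2+e^{-\ell}). \]
\end{prop}

Finally we recall nonlinear smoothing, in the quantitative form given by the contraction argument of \cite{ET}. The fixed point has size $O(A)$ on an interval whose length is a negative power of $A$, and the smoothing estimate is trilinear; compare \cite[Section 5]{CST}.

\begin{prop}[{\cite[Theorems 1.1 and 2.4 and their proofs]{ET}}]\label{prop:smoothing}
Let $1\le r<r'<\min(r+\frac12,\frac52)$ with $r,r'\ne\frac32$. There are $c,N_0>0$ such that, if $A\ge1$ and $\|u_0\|_{H^r}+\|h\|_{H^{(2r+1)/4}(0,1)}\le A$, then
\[ \|u(t)-W_0^t(u_0,h)\|_{H^{r'}(\R^+)}\lesssim A^3\qquad\text{for }0\le t\le cA^{-N_0}. \]
\end{prop}

\section{Proof of the main results}\label{sec:main}

For a regular solution we measure the traces on $I$ at frequency $\kappa$ by
\[ \Theta(I,\kappa)=\kappa^{-1}\big(\|\chi_Ih\|_{\dot H^{1/4}}^2+\|\chi_In\|^2_{(\kappa)}\big). \]
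By Lemma \ref{lem:spaces}(ii) and the continuity of $n$, this is continuous in $\kappa$ and in the endpoints of $I$. It also tends to $0$ as $|I|\to0$, uniformly for $\kappa\ge1$ and $I$ in a bounded set. Fix $\varepsilon\leq1$ as in Proposition \ref{prop:local}.

\begin{cor}\label{cor:gain}
There are absolute constants $\ell_*\ge1$ and $c_1,C>0$ such that, if $\kappa^2|I|\ge\ell_*$ and $\Theta(I,\kappa)=\varepsilon^2$, then
\[ \int_\kappa^\infty[\Lambda]_I\,d\xi\ge c_1\kappa-C\|\chi_Ih\|^2_{\dot H^{1/4}}. \]
\end{cor}

\begin{proof}
By \eqref{eq:scaling} we may take $\kappa=1$. Apply Lemma \ref{lem:increment} and add \eqref{eq:local1} to \eqref{eq:local2}, with $\nu^2=\varepsilon^2-\delta^2$. The resulting lower bound is $c_0\varepsilon^2-C\delta^2-Ce^{-\ell_*}$. Now choose $\ell_*$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mass}}
We may assume that the data are regular. Multiply $h$ by a smooth cutoff at scale $\theta$ that equals $1$ on $[0,T]$ and vanishes beyond $T+\theta$. This does not change $u$ on $[0,T]$. By Lemma \ref{lem:spaces}(ii), the part of the new signal beyond $T$ tends to zero in $\dot H^{1/4}\cap L^3$ as $\theta\to0$. So we may assume that $h$ has bounded support, extend it by zero to $t<0$, and prove
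\[ M^*:=\sup_{t\ge0}M(t)\lesssim M(0)+B,\qquad B:=\|h\|^2_{\dot H^{1/4}}+\|h\|_{L^3}^3. \]
Here $M^*<\infty$, because $M$ is eventually constant.

\smallskip
\noindent\textit{Step 1: the partition.} Put $t_0=0$ and $\kappa(\ell)=(\ell_*/\ell)^{1/2}$. Suppose that $t_j$ has been chosen. If $h=0$ on $[t_j,\infty)$, we stop. Otherwise $\Theta([t_j,t_j+\ell],\kappa(\ell))$ tends to $0$ as $\ell\to0$ and to $\infty$ as $\ell\to\infty$. Let $\ell_j$ be the first $\ell$ at which it equals $\varepsilon^2$, and set
\[ t_{j+1}=t_j+\ell_j,\qquad I_j=[t_j,t_{j+1}],\qquad\kappa_j=\kappa(\ell_j),\qquad H_j=\|\chi_{I_j}h\|^2_{\dot H^{1/4}}. \]
The $\ell_j$ are bounded below, so the process ends after finitely many steps, and the $I_j$ cover the support of $h$. Let $K=\sum\kappa_j$ and $H=\sum H_j$. By H\"older's inequality,
\begin{equation}\label{eq:L2piece}
\kappa_j\|h\|^2_{L^2(I_j)}\lesssim\|h\|^2_{L^4(I_j)}\lesssim H_j.
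\end{equation}
Lemma \ref{lem:spaces}(ii) and two applications of H\"older's inequality give
\begin{equation}\label{eq:H}
H\lesssim\sum_j\mathcal G_{I_j}(h)+\sum_j\ell_j^{-\frac16}\|h\|^2_{L^3(I_j)}\lesssim B+K^{\frac13}B^{\frac23}.
\end{equation}

\noindent\textit{Step 2: counting the intervals.} We use Corollary \ref{cor:gain} for $\xi>\kappa_j$, and Lemma \ref{lem:increment} with \eqref{eq:L2piece} for $\xi<\kappa_j$. This gives
\[ \int_0^\infty[\Lambda]_{I_j}\,d\xi\ge c_1\kappa_j-CH_j. \]
The left sides telescope, so Proposition \ref{prop:riesz} yields $K\lesssim M^*+H$. By \eqref{eq:H} and Young's inequality,
\begin{equation}\label{eq:K}
K\lesssim M^*+B.
\end{equation}

\noindent\textit{Step 3: the flux of mass.} Let $I\subset I_j$ be an interval. By Parseval's identity, Lemma \ref{lem:spaces}(i) and \eqref{eq:L2piece},
\[ \Big|\int_I\bar hn\,dt\Big|\lesssim\big(\|\chi_Ih\|^2_{\dot H^{1/4}}+\kappa_j\|h\|^2_{L^2(I)}\big)^{\frac12}\|\chi_{I_j}n\|_{(\kappa_j)}\lesssim H_j^{\frac12}\kappa_j^{\frac12}. \]
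The first identity in \eqref{eq:identities}, together with \eqref{eq:H} and \eqref{eq:K}, now shows that
\[ M^*\le M(0)+CH^{\frac12}K^{\frac12}\le M(0)+CB^{\frac13}(M^*+B)^{\frac23}. \]
Young's inequality completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:growth}}
Let $T\ge1$ and $M^*=\sup_{[0,T]}M$. By Lemma \ref{lem:spaces}(ii), $\|\chi_{(0,T)}h\|^2_{\dot H^{1/4}}\lesssim\|h\|^2_{H^1(0,T)}\lesssim_BT$. Since $h$ is bounded, Theorem \ref{thm:mass} gives $M^*\lesssim_BT$.

Let $y=\sup_{[0,T]}\|u_x\|_{L^2}$. For regular solutions, \eqref{eq:identities} and $\|u\|^2_{L^\infty}\le2\|u\|_{L^2}\|u_x\|_{L^2}$ imply
\[ \|n\|^2_{L^2(0,T)}\le2(M^*)^{\frac12}y+\|h\|^2_{H^1(0,T)},\qquad
y^2\le\|u_0'\|_{L^2}^2+\|n\|^2_{L^2(0,T)}+\|h\|^2_{H^1(0,T)}+2(M^*)^{\frac32}y. \]
Hence $y^2\lesssim\|u_0'\|^2_{L^2}+\|h\|^2_{H^1(0,T)}+M^*+(M^*)^3$, and this extends to admissible data by density. The $H^1$ and $L^\infty$ bounds follow.

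For the higher norms we follow \cite{ET,CST}. Let $r<r'\le s$ be as in Proposition \ref{prop:smoothing}, and suppose that the $H^r$ norm grows at most polynomially. Then the proposition applies from every starting time $t_0\in[0,T]$, with $A$ bounded by a polynomial in $T$. The function $w(t)=u(t)-h(t)e^{-x}$ vanishes at $x=0$, and
\[ W_0^t\big(u(t_0),h(t_0+\cdot)\big)=W_0^t\big(w(t_0),0\big)+W_0^t\big(h(t_0)e^{-x},h(t_0+\cdot)\big). \]
By Lemma \ref{lem:W} and Proposition \ref{prop:smoothing}, for $0\le t\le\min(1,cA^{-N_0})$ the difference $w(t_0+t)-W_0^t(w(t_0),0)$ is $O(A^3+B)$ in $H^{r'}$. It also vanishes at $x=0$. Therefore
\[ \|w(t_0+t)_{\rm odd}\|_{H^{r'}}\le\|w(t_0)_{\rm odd}\|_{H^{r'}}+C(A^3+B). \]
Adding $O(TA^{N_0})$ such increments bounds the $H^{r'}$ norm by a polynomial in $T$. Starting from $r=1$, we reach $s$ in at most four steps. \qed

\subsection{Proof of Theorem \ref{thm:mono}}
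The upper bound follows from Theorem \ref{thm:mass} as above. For the lower bound we may assume that $u$ is regular. The scaling $u\mapsto u_\kappa$ preserves $\gamma=\omega/a^2<1$, so we may also assume that $a$ is as small as we like, depending on $\gamma$. Put
\[ d=(1-\gamma)a^4,\qquad\ell_0=\frac{16C_0}{(1-\gamma)a^2},\qquad\kappa(\ell)=\max\big(1,(\ell_*/\ell)^{\frac12}\big). \]
Then $\ell_0d=16C_0a^2$, and $\ell_0\ge\ell_*$ for small $a$. By Lemma \ref{lem:spaces}(ii),
\begin{equation}\label{eq:smallh}
\|\chi_Ih\|^2_{\dot H^{1/4}}\lesssim_\gamma a\qquad\text{whenever }|I|\le\ell_0.
\end{equation}

We define $t_0=0$ and $I_j=[t_j,t_{j+1}]$ by a stopping rule. The length of $I_j$ is the first $\ell\le\ell_0$ for which $\Theta([t_j,t_j+\ell],\kappa(\ell))=\varepsilon^2$, and it is $\ell_0$ if there is no such $\ell$. The lengths are locally bounded below, so $t_j\to\infty$. We claim that for small $a$,
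\begin{equation}\label{eq:each}
\int_1^\infty[\Lambda]_{I_j}\,d\xi\ge\frac{\ell_0d}8\qquad\text{for all }j.
\end{equation}

\noindent\textit{Case 1: the level $\varepsilon^2$ is reached.} Let $\ell=|I_j|$ and $\kappa=\kappa(\ell)$, so that $(\kappa-1)\ell\le\ell_*$. We use Corollary \ref{cor:gain} and \eqref{eq:smallh} for $\xi>\kappa$, and Lemma \ref{lem:increment} for $1<\xi<\kappa$. The integral is then at least $c_1-C_\gamma a-2\ell_*a^2$. For small $a$ this exceeds $2C_0a^2=\ell_0d/8$.

\smallskip
\noindent\textit{Case 2: $|I_j|=\ell_0$ and $\Theta(I_j,1)<\varepsilon^2$.} By Lemma \ref{lem:increment}, \eqref{eq:local2}, \eqref{eq:smallh} and Proposition \ref{prop:mono}, the integral is at least
\[ \frac{\ell_0d}4-C_0a^2-C_\gamma a^3-Ce^{-\ell_0}=3C_0a^2-o(a^2). \]
This proves \eqref{eq:each}.

Now let $t_j\le t<t_{j+1}$. Summing \eqref{eq:each} and using Proposition \ref{prop:riesz}, we get $d\,t_j\le j\ell_0d\lesssim M(t_j)+M(0)$. Theorem \ref{thm:mass}, applied to the solution $\overline{u(x,t-\cdot)}$ on an interval of length at most $\ell_0$, gives $M(t_j)\lesssim_\gamma M(t)+1$. Since $t\le t_j+\ell_0$, we conclude that $t\le C(1+M(0)+M(t))$. \qed

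\subsection{Proof of Theorem \ref{thm:sharp}}
We send solitons through the boundary one at a time, with speeds chosen so that they all meet at time $T$. That the amplitudes of synchronized solitons add up is well known, see for instance \cite{Sun}. What has to be checked is that the boundary trace stays bounded.

Let $J=\lfloor T/(100\log T)\rfloor$, so that $T\ge100J\log J$. For $1\le j\le J$ put
\[ w_j=1+\frac jJ,\qquad z_j=-\frac{w_j}4+i,\qquad\theta_j=-iz_j\Big(x-\frac T2\Big)-2iz_j^2(t-T). \]
Then $\Re\theta_j=x-\frac T2+w_j(T-t)$. Let $u=u_{\{1,\dots,J\}}$ be the multisoliton defined in the Appendix. Its restriction to $x>0$ solves \eqref{eq:nls} with $u_0=u(\cdot,0)$ and $h=u(0,\cdot)$.

At the point $(\frac T2,T)$ all the $\theta_j$ vanish, so every projection in \eqref{eq:dress} is the projection onto $\C(1,1)$. Hence $u(\frac T2,T)=2J$. Since $\|u(T)\|_{L^2}^2\le4J$, the inequality $\|u\|^2_{L^\infty}\le2\|u\|_{L^2}\|u_x\|_{L^2}$ on $\R^+$ gives $\|u_x(T)\|_{L^2(\R^+)}\ge J^{3/2}$. These are the required lower bounds.

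To bound the data we use Lemma \ref{lem:solitons} and its notation. For $i\ne j$, the number $\beta_{ij}=-\log|b_i(z_j)|$ depends only on $|i-j|$ and lies in $[0,\log(12J)]$. Also $|b_j'(z_j)|=\frac12$.

\smallskip
\noindent\textit{Case 1: $t=0$ and $x\ge0$.} Take $F=\{1,\dots,J\}$ and $G=\varnothing$. Then $|c_j|\le2(12J)^Je^{-2x-T}$, so $\Sigma\le J^{-2}e^{-2x}$. Thus $\|u_0\|_{H^m}\lesssim_m1$.

\smallskip
\noindent\textit{Case 2: $x=0$ and $t\ge\frac78T$.} Here $\Re\theta_j\le-\frac T4$. Take $F=\varnothing$ and $G=\{1,\dots,J\}$. Then $|c_j|\le2(12J)^Je^{-T/2}$, so $\Sigma\le J^{-2}$, and every derivative of $h$ is bounded.

\smallskip
\noindent\textit{Case 3: $x=0$ and $0\le t\le\frac78T$.} Define
\[ \gamma_j=2\Re\theta_j+\sum_{i<j}\beta_{ij}-\sum_{i>j}\beta_{ij}. \]
The first sum increases with $j$ and the second decreases. Hence $\gamma_{j+1}-\gamma_j\ge2(T-t)/J\ge25\log J$. Let $j_0$ minimize $|\gamma_j|$. For $j\ne j_0$, the number $\gamma_j$ then has the sign of $j-j_0$, and $|\gamma_j|\ge12|j-j_0|\log J$.

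Take $F=\{j>j_0\}$, $G=\{j<j_0\}$ and $\cJ=F\cup G$. For $j\in\cJ$,
\[ \log|c_j|=\log2-|\gamma_j|+\beta_{j_0j}+2\sum_{i\text{ strictly between }j_0\text{ and }j}\beta_{ij}\le-5|j-j_0|\log J \]
if $J$ is large. So $\Sigma\le J^{-2}$, and every derivative of $u_\cJ$ is bounded at $(0,t)$.

We add the remaining soliton last. Then $u=u_\cJ+4\Pi_{12}$, where $\Pi$ is the orthogonal projection onto a solution of $\psi_t=V\psi$, and $V$ is formed from $u_\cJ$ at $k=z_{j_0}$. Consequently
\[ \partial_t\Pi=(\Id-\Pi)V\Pi+\Pi V^*(\Id-\Pi). \]
Since $\|\Pi\|=1$, induction bounds every time derivative of $\Pi$ at $(0,t)$, independently of $J$. The same therefore holds for $h$. \qed

\section{Proofs of nonlinear estimates}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:riesz}}
Fix $t$. Since $\varphi$ is holomorphic and $0<|\varphi|\le1$, the function $L$ is nonnegative and superharmonic in the upper half-plane. By the Riesz decomposition and the Herglotz representation \cite{AG}, there are $c\ge0$ and positive measures $m_0,m_1$ such that
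\[ L(k)=c\Im k+\int_\R\frac{\Im k}{|k-y|^2}\,dm_0(y)+\int_{\Im z>0}G(k,z)\,dm_1(z), \]
where $G(k,z)=\frac12\log\big(1+4\Im k\,\Im z\,|k-z|^{-2}\big)$. Lemma \ref{lem:jost} gives $\limsup_{\eta\to\infty}\eta L(i\eta)\le M$. By Fatou's lemma,
\[ c=0\qquad\text{and}\qquad m_0(\R)+2\int\Im z\,dm_1(z)\le M. \]
It is therefore enough to prove
\begin{equation}\label{eq:green}
\int_0^\infty|G(k_-,z)-G(k_+,z)|\,d\xi\lesssim\Im z.
\end{equation}
Indeed, dividing \eqref{eq:green} by $\Im z$ and letting $z\to y\in\R$ gives the corresponding bound for the Poisson kernel.

By homogeneity we may take $|z|=1$. For $\xi\ge4$ we have $|k_\pm-z|^2=2\xi^2+O(\xi)$, so the integrand is at most
\[ 2\xi\Im z\,\big||k_--z|^{-2}-|k_+-z|^{-2}\big|\lesssim\xi^{-2}\Im z. \]
For $\xi\le4$ we estimate the two terms separately. If $\Im z\le\frac14$, then $|k_\pm-z|\ge\frac12$ and $G(k_\pm,z)\lesssim\Im z$. If $\Im z>\frac14$, it suffices to note that the logarithmic singularity is integrable along the rays, uniformly in $z$. \qed

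\subsection{Proof of Proposition \ref{prop:local}}
Take $I=[0,\ell]$, $\xi\ge1$ and $k=k_-$, and write $\rho=\delta+\nu$. We say that a quantity $\mathcal R(h,n)$ is a \emph{remainder} if
\begin{equation}\label{eq:remainder}
|\mathcal R(h,n)|\lesssim\rho^4\xi^{-2}\qquad\text{and}\qquad|\mathcal R(h,n)-\mathcal R(h,0)|\lesssim\nu\rho^3\xi^{-2}.
\end{equation}
We will show that for small $\varepsilon$,
\begin{equation}\label{eq:expansion}
\Gamma_I(h,n)=2Q_2(n)-2Q_1(h)+\text{remainder}+O(e^{-\lambda\ell/2}).
\end{equation}
Integrating in $\xi$ and applying Lemma \ref{lem:Q} then gives \eqref{eq:local1}. It also gives \eqref{eq:local2}, because $\nu\rho^3\lesssim\nu^4+\nu\delta^3$ is bounded by a small multiple of $\nu^2$ plus $C\delta^6$.

\smallskip
\noindent\textit{Step 1: the Riccati equation.} Let $\psi$ solve \eqref{eq:tsystem} with $\psi(0)=e_2$. The equation for $\mu=\psi_1/\psi_2$ is
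\begin{equation}\label{eq:riccati}
\mu=Rf+R\cN(\mu),\qquad\cN(\mu)=2i|h|^2\mu+2k\bar h\mu^2-i\bar n\mu^2.
\end{equation}
We solve it on all of $\R$. By Lemma \ref{lem:R}, $\mu^0:=Rf$ satisfies $\|\mu^0\|_Z\lesssim\rho$. For the nonlinearity we have
\begin{gather*}
\||h|^2\mu\|_{L^{4/3}}\lesssim\delta^2\xi^{-1}\|\mu\|_Z,\qquad\xi\|\bar h\mu_1\mu_2\|_{L^{4/3}}\lesssim\delta\xi^{-1}\|\mu_1\|_Z\|\mu_2\|_Z,\\
\|\bar n\mu_1\mu_2\|_{\dot H^{-1/4}}\lesssim\nu\xi^{-1}\|\mu_1\|_Z\|\mu_2\|_Z.
\end{gather*}
The first two follow from H\"older's inequality with three factors in $L^4$. The third is dual to
\[ \|\mu_1\mu_2\phi\|_{H^{1/4}}\lesssim\xi^{-1}\|\mu_1\|_Z\|\mu_2\|_Z\|\phi\|_{\dot H^{1/4}}, \]
which follows from Lemma \ref{lem:spaces}(iii) and $\|\mu_1\mu_2\phi\|_{L^2}\le\|\mu_1\|_{L^\infty}\|\mu_2\|_{L^4}\|\phi\|_{L^4}$.

For small $\varepsilon$, the contraction principle now gives a solution of \eqref{eq:riccati} with
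\begin{equation}\label{eq:mu}
\|\mu\|_Z\lesssim\rho,\qquad\|\mu-\mu^0\|_Z\lesssim\|\cN(\mu)\|_{\dot H^{-1/4}}\lesssim\rho^3\xi^{-1}.
\end{equation}
It is indeed $\psi_1/\psi_2$, since $\psi_2=\exp\big(-\int_0^t(g\mu+i|h|^2)\big)$ and $\psi_1=\mu\psi_2$ solve \eqref{eq:tsystem}. Let a subscript $\circ$ mark the same objects for the pair $(h,0)$. The multilinear estimates also give
\begin{equation}\label{eq:mudiff}
\|\mu^0-\mu^0_\circ\|_Z+\|\mu-\mu_\circ\|_Z\lesssim\nu,\qquad\|\cN(\mu)-\cN_\circ(\mu_\circ)\|_{\dot H^{-1/4}}\lesssim\nu\rho^2\xi^{-1}.
\end{equation}

Write $S=S_I(h,n)$, $p=S_{12}/S_{22}$ and $q=S_{21}/S_{22}$. Then $p=\mu(\ell)$. Let $\tilde\mu(t)$ be the ratio of the first to the second entry in the bottom row of the propagator from $t$ to $\ell$. Then $q=\tilde\mu(0)$, and
\[ \tilde\mu'=\lambda\tilde\mu+g-2i|h|^2\tilde\mu+f\tilde\mu^2,\qquad\tilde\mu(\ell)=0. \]
After time reversal this equation has the same form as \eqref{eq:riccati}, so the analogues of \eqref{eq:mu} and \eqref{eq:mudiff} hold. In particular,
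\begin{equation}\label{eq:pq}
|p|+|q|\lesssim\rho\,\xi^{-\frac12},\qquad|p-\cL_1f|+|q+\cL_0g|\lesssim\rho^3\xi^{-\frac32}.
\end{equation}

\noindent\textit{Step 2: the norm of the propagator.} Put $\cF(\mu)=2\lambda|\mu|^2-8\xi\Im(\bar h\mu)$. By \eqref{eq:flux},
\[ -\log\big(|S_{22}|^2(1+|p|^2)\big)=-\log|\psi(\ell)|^2=\int_0^\ell\frac{\cF(\mu)}{1+|\mu|^2}\,dt. \]
The right side is at most $2\lambda\ell\|\mu\|_{L^\infty}^2+8\xi\ell^{1/2}\|h\|_{L^4}\|\mu\|_{L^4}\lesssim\varepsilon^2\lambda\ell$. So $|S_{22}|^{-2}\le2e^{\lambda\ell/4}$ for small $\varepsilon$. Since $\det S=e^{-\lambda\ell}$,
\[ S=S_{22}\left[\begin{pmatrix}p\\1\end{pmatrix}\begin{pmatrix}q&1\end{pmatrix}+\frac{e^{-\lambda\ell}}{S_{22}^2}\begin{pmatrix}1&0\\0&0\end{pmatrix}\right]. \]
Thus $\|S\|^2=|S_{22}|^2(1+|p|^2)(1+|q|^2)(1+O(e^{-\lambda\ell/2}))$. For $t>\ell$ we have $\mu'=-\lambda\mu$, so the integral of $\cF(\mu)/(1+|\mu|^2)$ over $(\ell,\infty)$ is $\log(1+|p|^2)$. Altogether,
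\begin{equation}\label{eq:normS}
-\log\|S\|^2=\int_\R\frac{\cF(\mu)}{1+|\mu|^2}\,dt-\log(1+|p|^2)-\log(1+|q|^2)+O(e^{-\lambda\ell/2}).
\end{equation}

\noindent\textit{Step 3: linearization.} Removing the denominator in \eqref{eq:normS} changes the integral by at most
\[ C\big(\xi^2\|\mu\|_{L^4}^4+\xi\|h\|_{L^4}\|\mu\|_{L^4}^3\big)\lesssim\rho^4\xi^{-2}. \]
Next,
\[ \int\big(\cF(\mu)-\cF(\mu^0)\big)\,dt=2\Re\int\overline{(\mu+\mu^0)}\;\lambda R\cN\,dt-\xi^{-1}\Im\int\bar h\;\lambda R\cN\,dt. \]
The operator $\lambda R$ has norm at most one on $\dot H^{-1/4}$, so by \eqref{eq:mu} this is also $O(\rho^4\xi^{-2})$. By \eqref{eq:pq}, the two logarithms in \eqref{eq:normS} differ from $|\cL_1f|^2$ and $|\cL_0g|^2$ by $O(\rho^4\xi^{-2})$.

If we subtract from any of these errors its value for $(h,0)$, the same estimates apply with one factor replaced by a difference. By \eqref{eq:mudiff}, this turns one power of $\rho$ into $\nu$. So each error satisfies \eqref{eq:remainder}, and
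\begin{equation}\label{eq:linearized}
-\log\|S\|^2=\int_\R\cF(\mu^0)\,dt-|\cL_1f|^2-|\cL_0g|^2+\text{remainder}+O(e^{-\lambda\ell/2}).
\end{equation}

\noindent\textit{Step 4: cancellation of the mixed terms.} We have $\hat{\mu^0}=(2k\hat h+i\hat n)/(\lambda+i\tau)$. With $w=\overline{\hat h}\,\hat n$,
\[ |2k\hat h+i\hat n|^2=\lambda|\hat h|^2+|\hat n|^2+4\xi(\Re w+\Im w) \]
and
\[ \Im\big((\lambda-i\tau)\,\overline{\hat h}\,(2k\hat h+i\hat n)\big)=2\xi(\lambda+\tau)|\hat h|^2+\lambda\Re w+\tau\Im w. \]
Parseval's identity therefore gives
\[ \int_\R\cF(\mu^0)\,dt=\frac1{2\pi}\int\frac{2\lambda(|\hat n|^2-\tau|\hat h|^2)+8\xi(\lambda-\tau)\Im w}{\lambda^2+\tau^2}\,d\tau. \]
Now add \eqref{eq:linearized} for $(h,n)$ and for $(h^\sharp,n^\sharp)$. Since $\hat{F^\sharp}(\tau)=e^{-i\ell\tau}\overline{\hat F(\tau)}$, the second pair has the same $|\hat h|$ and $|\hat n|$ and the opposite $\Im w$. So the mixed term cancels. The four endpoint terms are
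\[ |\cL_1(2kh\pm in)|^2\qquad\text{and}\qquad|\cL_0(2k\bar h\mp i\bar n)|^2. \]
By the parallelogram law their sum is $2\sum_{j=0,1}\big(\lambda|\cL_jh|^2+|\cL_jn|^2\big)$. This proves \eqref{eq:expansion}. \qed

\subsection{Proof of Proposition \ref{prop:mono}}
With $h=ae^{i\omega t}$, $n=0$ and $k=k_-$, the unitary substitution $\varphi=\operatorname{diag}(e^{i\omega t/2},e^{-i\omega t/2})\psi$ turns \eqref{eq:tsystem} into
\[ \psi'=\left[-\frac\lambda2+\begin{pmatrix}-\beta&2ka\\-2ka&\beta\end{pmatrix}\right]\psi,\qquad\beta=\frac{\lambda+i\omega}2-ia^2. \]
The eigenvalues are $-\frac\lambda2\pm\Omega$, where $\Omega^2=\beta^2-4k^2a^2=\frac14(\lambda+i\omega)^2-d$. As $\lambda\ge8$, $|\omega|\le1$ and $d$ is small,
\[ 2\Re\Omega=\lambda-\frac{2d\lambda}{\lambda^2+\omega^2}+O(d^2\lambda^{-3})\in\Big[\frac\lambda2,\ \lambda-\frac d\lambda\Big]. \]
The right and left eigenvectors for $+\Omega$ are $(\pm2ka/(\beta+\Omega),1)$, and their first entries are $O(a/\xi)$. So the corresponding spectral projection has norm $1+O(a^2\xi^{-2})$, and the complementary projection is bounded. Hence
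\[ -\log\|S_I(h,0)\|^2\ge\frac{\ell d}\lambda-Ca^2\xi^{-2}-Ce^{-\lambda\ell/2}. \]
The function $h^\sharp$ is a unimodular constant times $h$, and a diagonal unitary conjugation removes that constant. Therefore $\Gamma_I(h,0)=-2\log\|S_I(h,0)\|^2$. It remains to note that $2\int_1^\infty\lambda^{-1}d\xi=\frac14$. \qed

\section{Appendix}

We recall the dressing construction of multisolitons \cite{ZS,FT}. Let $z_j$ and $\theta_j$ be as in the proof of Theorem \ref{thm:sharp}, so that $\Im z_j=1$, $|z_j|\le2$ and $|z_i-z_j|\ge1/(4J)$ for $i\neq j$. Put
\[ b_j(k)=\frac{k-z_j}{k-\bar z_j},\qquad v_j=\begin{pmatrix}e^{\theta_j}\\e^{-\theta_j}\end{pmatrix}. \]
Start from $D_\varnothing=\Id$ and $u_\varnothing=0$. For $\cJ\subset\{1,\dots,J\}$ and $j\notin\cJ$, let $\Pi$ be the orthogonal projection onto $D_\cJ(z_j)v_j$, and define
\begin{equation}\label{eq:dress}
D_{\cJ\cup\{j\}}(k)=\big(\Id+(b_j(k)-1)\Pi\big)D_\cJ(k),\qquad u_{\cJ\cup\{j\}}=u_\cJ+4\Pi_{12}.
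\end{equation}
The following facts are classical. The result does not depend on the order in which the indices are added. The function $u_\cJ$ is a Schwartz solution of the equation on the whole line, with mass $4|\cJ|$. For $j\notin\cJ$, the vector $D_\cJ(z_j)v_j$ solves both Lax equations of $u_\cJ$ at $k=z_j$. Directly from \eqref{eq:dress} we also have $D_\cJ(z_j)v_j=0$ for $j\in\cJ$, and
\[ D_\cJ(\bar k)^*D_\cJ(k)=\Id,\qquad\det D_\cJ=\prod_{j\in\cJ}b_j,\qquad u_\cJ=2i\lim_{k\to\infty}k(D_\cJ)_{12}. \]
The next lemma uses the standard device of moving poles from one column to the other; see for instance \cite{KMM}.

\begin{lem}\label{lem:solitons}
Let $\cJ$ be the disjoint union of $F$ and $G$, and write $B_F=\prod_{j\in F}b_j$ and $B_G=\prod_{j\in G}b_j$. Set
\[ c_j=-e^{-2\theta_j}\frac{B_G(z_j)}{B_F'(z_j)}\quad(j\in F),\qquad c_j=-e^{2\theta_j}\frac{B_F(z_j)}{B_G'(z_j)}\quad(j\in G),\qquad\Sigma=\sum_{j\in\cJ}|c_j|. \]
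If $J$ is large and $\Sigma\le J^{-2}$ at a point $(x,t)$, then $|\partial_x^l\partial_t^mu_\cJ|\lesssim_{l,m}\Sigma$ at that point.
\end{lem}

\begin{proof}
Let $Y=D_\cJ\operatorname{diag}(B_F^{-1},B_G^{-1})$, with columns $Y_1,Y_2$. This is a rational function of $k$ with $Y(\infty)=\Id$. In the upper half-plane, $Y_1$ and $Y_2$ have at most simple poles, at the $z_j$ with $j\in F$ and $j\in G$ respectively. The relations $D_\cJ(z_j)v_j=0$ become
\[ \operatorname{Res}_{z_j}Y_1=c_jY_2(z_j)\quad(j\in F),\qquad\operatorname{Res}_{z_j}Y_2=c_jY_1(z_j)\quad(j\in G). \]
Since $\det Y=1$ and $Y(\bar k)^*Y(k)=\Id$, the same holds at the points $\bar z_j$, with the columns exchanged and $c_j$ replaced by $-\bar c_j$.

Let $y$ be the list of the values of $Y_1$ and $Y_2$ that appear on the right of these relations. Expanding $Y$ in partial fractions gives a linear system $y=y_0+\mathcal Ky$, where each entry of $y_0$ is $e_1$ or $e_2$. The poles are at least $1/(4J)$ apart, so $\|\mathcal K\|_{\ell^\infty\to\ell^\infty}\lesssim J\Sigma\le J^{-1}$. Every derivative of $c_j$ in $(x,t)$ is $O(|c_j|)$, so the derivatives of $\mathcal K$ obey the same bound. Hence $y$ and all its derivatives are bounded in $\ell^\infty$ at $(x,t)$. Finally, $u_\cJ$ is $2i$ times the sum of the residues of $Y_{12}$, and each residue is $c_j$ or $-\bar c_j$ times a component of $y$.
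\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} D.~H. Armitage and S.~J. Gardiner, \emph{Classical Potential Theory}, Springer, 2001.

\bibitem{BSZ} J.~L. Bona, S.-M. Sun and B.-Y. Zhang, \emph{Nonhomogeneous boundary-value problems for one-dimensional nonlinear Schr\"odinger equations}, J. Math. Pures Appl. 109 (2018), 1--66; arXiv:1503.00065.

\bibitem{BIK} A. Boutet de Monvel, A. Its and V. Kotlyarov, \emph{Long-time asymptotics for the focusing NLS equation with time-periodic boundary condition on the half-line}, Comm. Math. Phys. 290 (2009), 479--522.

\bibitem{CB} R. Carroll and Q. Bu, \emph{Solution of the forced nonlinear Schr\"odinger (NLS) equation using PDE techniques}, Appl. Anal. 41 (1991), 33--51.

\bibitem{CST} E. Compaan, W. Shin and N. Tzirakis, \emph{Well-posedness for the Schr\"odinger-KdV system on the half-line}, arXiv preprint, October 2023.

\bibitem{D} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$ critical, nonlinear Schr\"odinger equation when $d=1$}, Amer. J. Math. 138 (2016), 531--569.

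\bibitem{ET} M.~B. Erdo\u gan and N. Tzirakis, \emph{Regularity properties of the cubic nonlinear Schr\"odinger equation on the half line}, J. Funct. Anal. 271 (2016), 2539--2568; arXiv:1509.03546.

\bibitem{FT} L.~D. Faddeev and L.~A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}, Springer, 1987.

\bibitem{FLL} E. Fan, Y. Li and X. Liu, \emph{Local and global well-posedness for the nonlinear Schr\"odinger equation with nonhomogeneous boundary conditions}, arXiv:2606.03064.

\bibitem{FIS} A.~S. Fokas, A.~R. Its and L.-Y. Sung, \emph{The nonlinear Schr\"odinger equation on the half-line}, Nonlinearity 18 (2005), 1771--1822.

\bibitem{GL} F. Geniet and J. Leon, \emph{Energy transmission in the forbidden band gap of a nonlinear chain}, Phys. Rev. Lett. 89 (2002), 134102.

\bibitem{H} J. Holmer, \emph{The initial-boundary-value problem for the 1D nonlinear Schr\"odinger equation on the half-line}, Differential Integral Equations 18 (2005), 647--668.

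\bibitem{KMM} S. Kamvissis, K.~D.~T.-R. McLaughlin and P.~D. Miller, \emph{Semiclassical Soliton Ensembles for the Focusing Nonlinear Schr\"odinger Equation}, Princeton University Press, 2003.

\bibitem{KPV} C.~E. Kenig, G. Ponce and L. Vega, \emph{Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle}, Comm. Pure Appl. Math. 46 (1993), 527--620.

\bibitem{Kh} R. Khomeriki, \emph{Nonlinear band gap transmission in optical waveguide arrays}, Phys. Rev. Lett. 92 (2004), 063905.

\bibitem{KVZ} R. Killip, M. Vi\c san and X. Zhang, \emph{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. 28 (2018), 1062--1090.

\bibitem{KT} H. Koch and D. Tataru, \emph{Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension}, Duke Math. J. 167 (2018), 3207--3313.

\bibitem{LF} J. Lenells and A.~S. Fokas, \emph{The unified method: II. NLS on the half-line with $t$-periodic boundary conditions}, J. Phys. A 45 (2012), 195202.

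\bibitem{Sun} Y.-H. Sun, \emph{Soliton synchronization in the focusing nonlinear Schr\"odinger equation}, Phys. Rev. E 93 (2016), 052222.

\bibitem{ZS} V.~E. Zakharov and A.~B. Shabat, \emph{Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media}, Soviet Phys. JETP 34 (1972), 62--69.

\end{thebibliography}

\end{document}
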